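\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prediction}[theorem]{Prediction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\hP{\widehat{\mathbb{P}}}
\def\hE{\widehat{\mathbb{E}}}
\def\C{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\qu{\mathrm{Q}}
\def\an{\mathrm{A}}
\def\eps{\varepsilon}
\def\supp{\operatorname{supp}}

\begin{document}
\title{Mixed $p$-spin optimization under random external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_n$ be the maximum over $S^{n-1}$ of $H(x)+h\cdot x$, where $H$ is an arbitrary mixed $p$-spin Hamiltonian and $h$ is an independent Gaussian field. We prove the large deviation principle for $F_n$ at speed $n$ on the whole real line, both conditionally on $H$ and averaged over $H$. The two rate functions come from one convex variational problem, and they agree throughout the lower tail. The quadratic case is due to Dembo and Zeitouni, and the averaged principle was predicted by Lacroix-A-Chez-Toine, Fyodorov and Le Doussal. For a field of fixed length we find both upper tails, and also the averaged lower tail when the mixture is convex.
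\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the largest value of a random polynomial on the sphere. Fix a nonzero \emph{mixture} $\xi(q)=\sum_{p\ge2}\gamma_p^2q^p$ with $\xi(2)<\infty$. For i.i.d.\ standard normal $W_{i_1\dots i_p}$ let
\[
H(x)=\frac1{\sqrt n}\sum_{p\ge2}\gamma_p\sum_{i_1,\dots,i_p\le n}W_{i_1\dots i_p}x_{i_1}\cdots x_{i_p},
\]
so that $\E H(x)H(y)=\xi(x\cdot y)/n$. Given an external field $h\in\R^n$, set
\begin{equation}
E(x)=H(x)+h\cdot x,\qquad F_n=\max_{x\in S^{n-1}}E(x).
\end{equation}
Unless stated otherwise, $h$ is independent of $H$ and has i.i.d.\ centered Gaussian entries of variance $\Gamma/n$. We write $\zeta(q)=\xi(q)+\Gamma q$.

When $\xi(q)=q^2/2$, $H$ is half the quadratic form of a GOE matrix. For that model Dembo and Zeitouni \cite{DZ} proved a \emph{quenched} large deviation principle (LDP), in which the matrix is frozen, and an \emph{annealed} one, in which it is averaged. They thereby corrected, in part of the lower tail, a replica computation of \cite{FLD}. Their proof diagonalizes the matrix, a step with no analogue in higher degree. Lacroix-A-Chez-Toine, Fyodorov and Le Doussal later explained the correction by replica symmetry breaking, and obtained the following for general $\xi$, again by the replica method (we reverse their sign of the energy).

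\begin{prediction}[\cite{LFL}]\label{pred}
Let $\Gamma>0$. For every $s\in\R$, $n^{-1}\log\E e^{snF_n}$ converges to a limit given by a formula of Crisanti--Sommers type. Its Legendre transform governs the deviations of $F_n$ at speed $n$. This rate function is finite only above a ``wall'', at which it diverges logarithmically.
\end{prediction}

A rigorous derivation is posed as a challenge in \cite{LFL}, where it is also noted that the quenched problem seems beyond the reach of their computation.

The rigorous results known to us for higher degree concern either the upper tail or the case of no field. For $\Gamma=0$, Huang and Sellke \cite{HS} found the upper tail of 1RSB spherical models, and showed for general $\xi$ that the lower tail has speed at least $n^2$. For Ising spins, Talagrand \cite{T} computed the positive moments of the partition function in even models. Chen, Guionnet, Ko, Lacroix-A-Chez-Toine and Mourrat \cite{CGKLM} obtained the annealed upper tail of the Ising ground state for general mixtures. Convexity and regularity properties of negative moments are proved in \cite{Chen}.

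We prove Prediction \ref{pred} for every mixture, odd terms and any level of symmetry breaking included, and we solve the quenched problem in the same generality. The annealed upper tail is the spherical counterpart of \cite{T,CGKLM}. The main novelties are the lower tail in a field and the quenched LDP.

\subsection{LDP for a Gaussian field}
For $a\in\R$, let $\C_a[u,v]$ be the set of continuous concave $\phi:[u,v]\to(0,\infty)$ such that $\phi(q)+aq$ is non-increasing, and let $\C_a=\C_a[0,1]$. Define
\begin{gather}
P_u^v(\phi)=\frac12\int_u^v\Big(\xi''\phi+\frac1\phi\Big)dq,\qquad
\cP_s(\phi)=P_0^1(\phi)+\frac\Gamma2\max_{q\in[0,1]}\{\phi(q)+sq\},\\
\lambda^\qu(s)=\min_{\phi\in\C_{s\wedge0}}\cP_s(\phi),\qquad
\lambda^\an(s)=\min_{\phi\in\C_s}\cP_s(\phi).
\end{gather}
For $\bullet\in\{\qu,\an\}$ put
\[
\Lambda^\bullet(s)=\Lambda^\bullet(s;\Gamma)=s\lambda^\bullet(s),\qquad I^\bullet(m)=\sup_{s\in\R}\{sm-\Lambda^\bullet(s)\}.
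\]

\begin{theorem}\label{main}
Let $\xi$ be any mixture and $\Gamma\ge0$. Then $\Lambda^\qu$ and $\Lambda^\an$ are differentiable on $\R$.

\noindent(a). Almost surely, $n^{-1}\log\E[e^{snF_n}|H]\to\Lambda^\qu(s)$ for all $s\in\R$, and the conditional laws of $F_n$ given $H$ satisfy the LDP in $\R$ with speed $n$ and good rate function $I^\qu$.

\noindent(b). $n^{-1}\log\E e^{snF_n}\to\Lambda^\an(s)$ for all $s\in\R$, and $F_n$ satisfies the LDP in $\R$ with speed $n$ and good rate function $I^\an$.
\end{theorem}

We shall need the annealed problem on subintervals, so let
\[
\lambda_u^v(s;w)=\min_{\phi\in\C_s[u,v]}\Big\{P_u^v(\phi)+\frac w2\phi(u)\Big\},\qquad G_u^v=\lambda_u^v(0;0),\qquad G_v^v=0.
\]
Thus $\lambda^\an(s)=\lambda_0^1(s;\Gamma)$. The ground state formula of Chen and Sen \cite[Theorem 1]{CS} and Jagannath and Tobasco \cite{JT}, which we use throughout, states that for every mixture and $\Gamma\ge0$,
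\begin{equation}\label{GS}
\lim_{n\to\infty}\E F_n=\overline m:=\lambda_0^1(0;\Gamma).
\end{equation}
We write $m_*=G_0^1$ for the value of $\overline m$ at $\Gamma=0$.

\subsection{LDP for a field of fixed length}
Let $J_1(y)=\frac12(y-1-\log y)$, and for $\mu\in(0,1)$ let
\[
B_s(\mu)=\sqrt\Gamma\mu+\frac s2\xi(\mu^2)+\lambda_{\mu^2}^1\big(s;\xi'(\mu^2)\big).
\]
In the annealed setting, a Haar distributed field and a deterministic field of the same length give the same law for $F_n$.

\begin{theorem}\label{haar}
Let $\Gamma>0$ and let $h$ be Haar distributed on $\sqrt\Gamma S^{n-1}$.

\noindent(a). For any $\xi$ and $s>0$, the quenched (a.s.) and annealed limits of the normalized log-Laplace transform of $nF_n$ exist. They equal
\[
\min_{\Gamma'>0}\{\Lambda^\bullet(s;\Gamma')+J_1(\Gamma/\Gamma')\},\qquad\bullet=\qu,\an,
\]
and are differentiable in $s$.

\noindent(b). If $\xi$ is convex on $[-1,1]$, then for $s<0$ the annealed limit is $s\max_\mu B_s(\mu)$. In this case $F_n$ satisfies the annealed LDP in $\R$ with speed $n$, the good rate function being the Legendre transform of these limits.
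\end{theorem}

\begin{remark}
The formula in (b) is false for $\xi(q)=q^3$ and large $\Gamma$; see Remark \ref{cubic}. For fields of fixed length we leave open the annealed lower tail of non-convex mixtures, and the quenched lower tail. The quenched theorem of \cite{DZ} also allows non-Gaussian matrices, which we do not consider.
\end{remark}

\subsection{Explicit rate functions}
\begin{proposition}\label{expl}
Let $\Gamma>0$.

\noindent(a). For $s\in\R$, let $q_0\in(0,1]$ and $\chi>0$ be as in Lemma \ref{var}(a). Then $m=(\Lambda^\an)'(s)$ satisfies
\[
m=s\zeta(q_0)+\chi\zeta'(q_0)+G_{q_0}^1,\qquad
I^\an(m)=\frac{s^2}2\zeta(q_0)-J_1\Big(\frac{\chi^2\zeta'(q_0)}{q_0}\Big).
\]
(b). $I^\an$ is finite exactly on $(m_*,\infty)$, and $I^\an(m)=\frac12\log\frac1{m-m_*}+O(1)$ as $m\downarrow m_*$.

\noindent(c). $\Lambda^\qu(s)=\Lambda^\an(s)$ for $s\le\Gamma\zeta'(1)^{-3/2}$, so $I^\qu=I^\an$ on $(-\infty,m_1]$ for some $m_1>\overline m$. As $m\to\infty$, $I^\qu(m)\sim m^2/(2\Gamma)$ and $I^\an(m)\sim m^2/(2\zeta(1))$.
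\end{proposition}

For $\xi(q)=q^2/2$ one has either $q_0=1$, or $\chi=1$ and $s=-\Gamma/(q_0(q_0+\Gamma))$. The second case gives $m=1+\Gamma q_0/(2(q_0+\Gamma))$, which is the branch $m\le m_L$ of \cite{DZ}. The quenched minimizer has a flat part exactly when $s>\Gamma/(1+\Gamma)$, which is their branch $m>m_U$.

We end the introduction with the idea of the proof. A deviation is produced at a single point of squared norm $q_0$. Continuing from that point to the unit sphere adds the energy $G_{q_0}^1$ of a model without field, and this amount cannot be lowered at exponential cost. The cost of the point is computed by the Kac--Rice formula. To see that the computation is sharp, we plant such a point and bound the energy on every latitude around it.

The decomposition into shells is Subag's \cite{S}. The control of Kac--Rice counts through latitudes follows \cite{HS}; see \cite{BCNS} for such counts in a field. Lemma \ref{rigid} combines Chatterjee's spectral approach to superconcentration \cite{Cha} with the argument of Paouris and Valettas \cite{PV}, as in the use of convexity in \cite{Chen}. Lemma \ref{guerra} is a form of Guerra's bound \cite{G}.

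\section{Proofs}

\subsection{Rate functions: regularity properties}
The first order conditions below extend \cite[Theorem 2]{CS}, which is the case $s=0$.

\begin{lemma}\label{var}
Let $\Gamma\ge0$, $s\in\R$ and $a\in\{s,s\wedge0\}$. Then $\cP_s$ has a unique minimizer $\phi$ in $\C_a$. Define $g$ by
\[
g''=\phi^{-2}-\xi'',\qquad g(1)=g'(1)=0.
\]
Then $g\ge0$ and $g'(0)=-\Gamma$. Moreover:

\noindent(a). Suppose $a=s$. Let $q_0$ be the smallest zero of $g$, which is positive if $\Gamma>0$, and let $\chi=\phi(q_0)$. Then $\phi(q)=\chi+s(q_0-q)$ on $[0,q_0]$, $\phi$ is non-increasing on $[q_0,1]$, and
\[
\zeta'(q_0)\chi(\chi+sq_0)=q_0,\qquad\xi''(q_0)\chi^2\le1,\qquad P_{q_0}^1(\phi)=G_{q_0}^1.
\]
(b). Suppose $a=0<s$ and $\Gamma>0$. The maximizers of $\phi(q)+sq$ form an interval $[q_1,q_2]$ with $q_1<q_2$. We have $g(q_2)=g'(q_2)=0$, $g'(q_1)=-\Gamma$, and $g(u)\ge g(q_1)-\Gamma(u-q_1)$ for all $u$. Also $P_0^{q_1}(\phi)=G_0^{q_1}$ and $P_{q_2}^1(\phi)=G_{q_2}^1$.

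\noindent(c). $\Lambda^\qu$ and $\Lambda^\an$ are differentiable. The function $\lambda^\an$ is convex, with derivative $g(0)/2$ for $g$ as in (a).
\end{lemma}

\begin{proof}
For concave $\phi\ge0$, the integral $\int\xi''\phi$ controls $\sup\phi$. So a minimizing sequence has a subsequence converging locally uniformly on $(0,1)$. By Fatou's lemma the limit $\phi$, extended continuously to $[0,1]$, has $\cP_s(\phi)\le\inf_{\C_a}\cP_s$. As $\int1/\phi<\infty$ and $\phi'\le-a$, we have $\phi(0)>0$. If $\phi(1)=0$, then $\phi'(1-)=-\infty$. Replacing $\phi$ near $1$, where $\xi''<\phi^{-2}$, by a tangent line would then give an element of $\C_a$ of smaller value. Hence $\phi\in\C_a$. Uniqueness follows from strict convexity.

Write $\phi(q)=\phi(0)-aq-\int(q-u)_+\nu(du)$, with $\nu$ a nonnegative measure on $[0,1)$. By the sum rule for subdifferentials in $C[0,1]$, there is a probability measure $\pi$ on the maximizers of $\phi(q)+sq$ such that
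\[
-\int_0^1g''f\,dq+\Gamma\int f\,d\pi\ge0\quad\text{whenever }\phi+\eps f\in\C_a\text{ for small }\eps>0.
\]
When $a=s$ we may take $\pi=\delta_0$. Choosing $f=\pm1$, $f=-(q-u)_+$ and $f=\int(q-u)_+\nu(du)$ gives $g'(0)=-\Gamma$ and
\begin{equation}\label{KKT}
g(u)\ge\Gamma\int(q-u)_+\pi(dq),\quad\text{with equality on }\supp\nu\cup\{1\}.
\end{equation}

We also need a converse. Suppose that $\phi$ is non-increasing on $[u,v]$, and let $k\ge0$ satisfy $k''=\phi^{-2}-\xi''$ and $k'(u)=k'(v)=k(v)=0$. Any $\psi\in\C_0[u,v]$ has the form $\psi(u)-\int(q-t)_+\nu_\psi(dt)$, and $-\int_u^v k''\psi=\int k\,d\nu_\psi\ge0$. By convexity of $P_u^v$,
\begin{equation}\label{verif}
\int k\,d\nu_\phi=0\quad\Longrightarrow\quad P_u^v(\phi)=G_u^v.
\end{equation}

(a). At every zero of $g$ we have $g'=0$ and $g''\ge0$. Also $\nu[0,q_0)=0$. This gives the form of $\phi$ on $[0,q_0]$ and the bound on $\chi$. The equation for $\chi$ is $\int_0^{q_0}g''=\Gamma$.

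Suppose that the first maximizer $v$ of $\phi$ on $[q_0,1]$ exceeds $q_0$. Then $v\in\supp\nu\cup\{1\}$, so $g(v)=g'(v)=0$. On $[q_0,v]$ the function $g''$ is strictly decreasing. Thus $g'$ is strictly concave and vanishes at both ends, contradicting $g(q_0)=g(v)$. So $\phi$ is non-increasing on $[q_0,1]$, and \eqref{verif} applies with $k=g$.

(b). Let $q_*$ be the mean of $\pi$ and $g_1(u)=g(u)-\Gamma(q_*-u)$. By \eqref{KKT} both $g$ and $g_1$ are nonnegative. Each $q_i$ lies in $\supp\nu\cup\{1\}$, since otherwise $\phi(q)+sq$ would be affine near $q_i$, with slope $s>0$ if $q_i=0$. Hence $g_1(q_1)=g(q_2)=0$.

Since $g_1'(1)=\Gamma>0$ and $g'(0)<0$, we get $q_1<1$ and $q_2>0$. With $g_1'(0)=g'(1)=0$, it follows that $g_1'(q_1)=g'(q_2)=0$. As $g_1'=g'+\Gamma$, necessarily $q_1<q_2$. The tangent inequality is $g_1\ge0$. Finally, apply \eqref{verif} with $k=g_1$ on $[0,q_1]$ and with $k=g$ on $[q_2,1]$.

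(c). The functional and the constraints are jointly convex in $(s,\phi)$. So $\lambda^\an$ is convex on $\R$, and $\lambda^\qu$ is convex on $\R_+$. At $s$, the function $\lambda^\an$ is touched from above by the smooth map $s'\mapsto\cP_{s'}(\phi-(s'-s)q)$, whose derivative there is $\frac12\int qg''=g(0)/2$. At $s>0$, the function $\lambda^\qu$ is touched from above by the smooth map $s'\mapsto\cP_{s'}(s'\phi/s)$. A convex function touched from above by a differentiable one is differentiable at the point of contact. Lastly, $\lambda^\qu=\lambda^\an$ on $\R_-$ and $\lambda^\qu$ is continuous at $0$, so $s\lambda^\qu(s)$ is differentiable at $0$.
\end{proof}

\subsection{An auxiliary lower tail estimate}
For $s\ne0$ let
\[
\Psi_n=\frac1{sn}\log\E[e^{snF_n}|H],\qquad\overline\Psi_n=\frac1{sn}\log\E e^{snF_n}.
\]
Call a sequence of events \emph{negligible} if for every $K$ their probabilities are eventually below $e^{-Kn}$. We use three standard facts.

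\emph{Concentration.} A functional of $(H,h)$ that is Lipschitz for $\sup|H|+|h|$, uniformly in $n$, deviates from its mean by $t$ with probability at most $2e^{-cnt^2}$. Examples are $F_n$ and $\Psi_n$. Let $\|E\|$ be the supremum over the ball of the operator norms of the derivatives of $E$ of order $0$ to $3$. Then $\P(\|E\|>C+t)\le e^{-cnt^2}$; see \cite[Appendix C]{BSZ}.

\emph{Truncation.} By the last bound, the expectations defining $\Psi_n$ and $\overline\Psi_n$ may be restricted to $\|E\|\le K(s)$, up to a factor $2$ (for $\Psi_n$, outside an event of exponentially small probability). Hence modifying $F_n$ by at most $\eps(1+\|E\|)$ changes $\E\Psi_n$ and $\overline\Psi_n$ by $O(\eps)+o(1)$. So we may restrict the maximum to finitely many latitudes that are dense enough. We may also replace $F_n$ by
\[
F_{n,\beta}=\frac1{\beta n}\log\int_{S^{n-1}}e^{\beta nE(x)}dx\le F_n
\]
with $\beta$ large, where $dx$ is the uniform probability measure.

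\emph{Scaling.} The substitution $(\xi,\Gamma,\phi)\to(\xi(c\,\cdot),c\Gamma,\phi(c\,\cdot)/c)$ identifies the sphere of squared radius $c$ with the unit sphere. It preserves $s$, the slopes of $\phi$, and all our functionals. The \emph{model on $[u,v]$} has mixture
\[
\xi_u(q)=\xi(u+q)-\xi(u)-\xi'(u)q
\]
and lives on the sphere of squared radius $v-u$. Its functional is $P_u^v$, so by \eqref{GS} its ground state in a field of variance $w/n$ tends to $\lambda_u^v(0;w)$. Removing one or two dimensions multiplies $E$ and $s$ by $1+o(1)$ and affects no limit.

\begin{lemma}\label{rigid}
For any $\Gamma\ge0$, $s\ne0$ and $\eps>0$, the events $\{\Psi_n\le\E\Psi_n-\eps\}$ are negligible. (For $\Gamma=0$, $\Psi_n=F_n$.)
\end{lemma}

\begin{proof}
Let $f=s^{-1}\log\E[e^{snF_{n,\beta}}|H]$, viewed as a function of the coefficients $W$. Then $f\le n\Psi_n$, and by truncation $\E f\ge n(\E\Psi_n-\eps/2)$ for $\beta$ and $n$ large. So it suffices to treat $f$ for fixed $\beta$. Note that $F_{n,\beta}$ is convex in $(W,h)$. Hence $f$ is convex, by H\"older's inequality if $s>0$ and by Pr\'ekopa's theorem if $s<0$.

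We claim that $\operatorname{Var}f=o(n)$. Write $nH(x)=\sqrt n\langle W,\Theta(x)\rangle$, where $\langle\Theta(x),\Theta(y)\rangle=\xi(x\cdot y)$. Differentiating a Gibbs average, or an average over $h$ tilted by $e^{snF_{n,\beta}}$, produces finitely many averages of the same kind, with one more replica and coefficients depending only on $\beta$, $s$ and the number of replicas. Therefore
\[
\E D^kf=n^{k/2}\int\Theta(x^1)\otimes\dots\otimes\Theta(x^k)\,\mu_k(dx^1,\dots,dx^k),
\]
where $\mu_k$ is a signed measure of total variation at most $C(k,\beta,s)$. It is invariant under simultaneous rotation of the $x^i$, and so is $|\mu_k|$. Under the normalized measure $|\mu_k|\otimes|\mu_k|$, each $x^i\cdot y^i$ is thus distributed as one coordinate of a uniform unit vector. Since $|\xi(r)|\le\xi(1)r^2$, H\"older's inequality gives
\[
\|\E D^kf\|^2\le\iint\prod_{i\le k}n|\xi(x^i\cdot y^i)|\,d|\mu_k|\,d|\mu_k|\le C_k,
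\]
uniformly in $n$. The Hermite expansion yields
\[
\operatorname{Var}f=\sum_{k\ge1}\frac{\|\E D^kf\|^2}{k!},\qquad\sum_{k\ge1}k\frac{\|\E D^kf\|^2}{k!}=\E|Df|^2\le n\xi(1).
\]
So $\operatorname{Var}f\le\sum_{k\le K}C_k+n\xi(1)/K$ for every $K$, which proves the claim.

By Ehrhard's inequality \cite{E}, $t\mapsto\Phi^{-1}(\P(f\le t))$ is concave, where $\Phi$ is the standard normal distribution function. With $\sigma^2=\operatorname{Var}f$, Chebyshev's inequality gives $\P(f\le\E f-2\sigma)\le1/4$ and $\P(f\le\E f+2\sigma)\ge3/4$. Hence $\P(f\le\E f-(2+t)\sigma)\le\Phi(-ct)$ for $t>0$ and an absolute $c>0$. Take $t$ of order $\eps n/\sigma$, which is much larger than $\sqrt n$.
\end{proof}

Let $F_n^{(q)}=\max_{|x|^2=q}E(x)$.

\begin{lemma}\label{shell}
Let $0<q<1$ and $\eps>0$.

\noindent(a). The events $\{F_n\le F_n^{(q)}+G_q^1-\eps\}$ are negligible. This also holds for $h$ of fixed length.

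\noindent(b). Let $s>0$, and let $\Psi_n'$ be the analogue of $\Psi_n$ for the model on $[q,1]$ with the same $\Gamma$. Then
\[
\liminf\E\Psi_n\ge G_0^q+s\Gamma q/2+\liminf\E\Psi_n'.
\]
\end{lemma}

\begin{proof}
Fix $x$ with $|x|^2=q$. For $y\perp x$ let $H_x(y)=H(x+y)-H(x)-\nabla H(x)\cdot y$. This process has covariance $\xi_q(y\cdot y')/n$ and is independent of $\nabla H(x)$ and $h$. Let $x$ range over a $\delta$-net of $\sqrt qS^{n-1}$ with at most $(3/\delta)^n$ points.

(a). Restrict $y$ to an $(n-2)$-dimensional subspace orthogonal to $x$ and $\nabla E(x)$, with $|y|^2=1-q$. Then $F_n\ge E(x)+\max_yH_x(y)$. By \eqref{GS}, Lemma \ref{rigid} and a union bound, outside a negligible event this maximum exceeds $G_q^1-\eps/2$ for all $x$ in the net. The maximum of $E$ on the net is at least $F_n^{(q)}-\delta\|E\|$. For any $K$, we have $\P(\delta\|E\|\ge\eps/2)\le e^{-Kn}$ once $\delta$ is small.

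(b). Now take the subspace orthogonal to $x$ and $\nabla H(x)$. Given $H$, the projection of $h$ on it is independent of $h\cdot x$. Thus $\Psi_n\ge H(x)+s\Gamma q/2+\Psi'_x$, where $\Psi'_x$ is a copy of $\Psi'_n$ with two dimensions removed. Apply Lemma \ref{rigid} and a union bound to the $\Psi'_x$, maximize over the net using \eqref{GS}, and let $\delta\to0$.
\end{proof}

\subsection{Interpolation bounds}
\begin{lemma}\label{guerra}
(a). Let $s>0$. Then $\limsup\overline\Psi_n\le\lambda^\an(s)$. If $H$ is supplemented by an independent frozen Gaussian field of variance $w/n$, $w\ge0$, then for every $\phi\in\C_0$,
\[
\limsup\E\Psi_n\le\cP_s(\phi)+\frac w2\phi(0).
\]
(b). Let $s<0$, let $\xi$ be convex on $[-1,1]$, and let $h$ be deterministic with $|h|^2=\Gamma$. For $q_0\in(0,1]$ and $\phi\in\C_0[q_0,1]$, set $\chi=\phi(q_0)$ and $D=1/\chi-s\xi'(q_0)$. Then
\[
\limsup\overline\Psi_n\le\frac12\Big[\frac\Gamma D+q_0D+s\xi(q_0)-\frac1s\log(\chi D)\Big]+P_{q_0}^1(\phi).
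\]
\end{lemma}

\begin{proof}
(a). Let $H_1,H_2$ be independent, with mixtures $\xi_1,\xi_2$ that may vanish or have linear terms. Let $\E_2$ average over $H_2$ only. We show that for $\phi\in\C_0$,
\begin{multline}\label{gen}
\limsup\frac1{sn}\E\log\E_2e^{sn\max(H_1+H_2)}\\
\le\frac12(\xi_1'+\xi_2')(1)\phi(1)+\frac12\int_0^1\Big(\frac1\phi+|\phi'|\xi_1'+(s\vee|\phi'|)\xi_2'\Big)dq.
\end{multline}
The first claim follows on taking $(\xi_1,\xi_2)=(0,\zeta)$ and $\phi\in\C_s$, and integrating by parts. For the second take $(\xi+wq,\Gamma q)$, and note that $\phi(1)+\int(s\vee|\phi'|)=\max_q\{\phi(q)+sq\}$.

By approximation we may assume that $\phi$ is constant on $[0,q_0]$ and has slope $-\alpha_j$ on $[q_{j-1},q_j]$, where $0<\alpha_1<\dots<\alpha_k$ and $q_0\le\dots\le q_k=1$. Since trivial intervals are allowed, we may also assume $\alpha_{j_*}=s$ for some $j_*$. Set
\[
\Xi_j=\xi_1+\xi_2\mathbf 1_{j\ge j_*},\quad p_j=\Xi_j'(q_j),\quad\vartheta_j=q_jp_j-\Xi_j(q_j),\quad\phi_j=\phi(q_j).
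\]
Both $p_j$ and $\vartheta_j$ are nonnegative and non-decreasing. We write $\Delta p_j=p_j-p_{j-1}$, and similarly for other sequences.

For $\beta>\alpha_k$ let $(v_\tau)_{\tau\in\mathbb N^k}$ be the Ruelle cascade with parameters $\alpha_j/\beta$. Let $H_2^\tau$ be independent copies of $H_2$ indexed by the first $j_*$ coordinates of $\tau$. Let $z^\tau\in\R^n$ and $Y^\tau\in\R$ be independent Gaussian processes with covariances $p_jI/n$ and $\vartheta_j/n$ when $\tau,\tau'$ share exactly $j$ initial coordinates. Consider
\begin{gather*}
X_t(x,\tau)=\sqrt t\,\big(H_1(x)+H_2^\tau(x)+Y^\tau\big)+\sqrt{1-t}\,z^\tau\cdot x,\\
Z_t=\sum_\tau v_\tau\int e^{\beta nX_t(x,\tau)}dx,\qquad f(t)=\frac1{\beta n}\E\log Z_t.
\end{gather*}
Gaussian integration by parts gives $f'(t)=-\frac\beta2\E\langle\mathcal D\rangle_t$. Here $\langle\cdot\rangle_t$ averages over two replicas and, with $R=x\cdot x'$,
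\[
\mathcal D=\Xi_j(R)-\Xi_j(q_j)-\Xi_j'(q_j)(R-q_j).
\]
This is nonnegative for $R\ge0$.

Talagrand's positivity principle, in the form of \cite[Theorem 1]{P1}, provides for each $\eps>0$ an independent perturbation of the exponent with the following properties. It is a mixture of centered Gaussian processes on the sphere, with variance bounded independently of $n$. For any probability measure on the sphere, two samples from the perturbed measure have $R\le-\eps$ with mean probability at most $\eps$. The perturbation changes $f$ by $O(1/n)$. Hence $f(1)\le f(0)+o(1)$.

The cascade is evaluated by applying the maps $X\mapsto(\alpha_jn)^{-1}\log\E_je^{\alpha_jnX}$ for $j=k,\dots,1$, where $\E_j$ averages the variables of level $j$, and then taking the expectation \cite[Theorem 2.9]{P2}. So $f(1)$ is the positive temperature version of the quantity in \eqref{gen}, plus $\frac12\sum\alpha_j\Delta\vartheta_j$.

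To bound $f(0)$, put $D_0=1/\phi_0$ and $D_j=D_{j-1}+\alpha_j\Delta p_j$, and use $z\cdot x\le\frac12(D_k+|z|^2/D_k)$. The $j$-th map sends $|z+\Delta z|^2/(2D_j)$ to $|z|^2/(2D_{j-1})+(2\alpha_j)^{-1}\log(D_j/D_{j-1})$. On letting $\beta\to\infty$, we find that the left side of \eqref{gen} is at most $\frac12(p_0\phi_0+S)$, where
\[
S=D_k+\sum_j\frac1{\alpha_j}\log\frac{D_j}{D_{j-1}}-\sum_j\alpha_j\Delta\vartheta_j.
\]
Let $u_j=D_j\phi_j$, so $u_0=1$. Since $1/\alpha_j$ decreases and $\log u_j\le u_j-1$, summation by parts gives
\[
\sum_j\frac1{\alpha_j}\log\frac{D_j}{D_{j-1}}-\int_{q_0}^1\frac1\phi=\sum_j\frac{\Delta\log u_j}{\alpha_j}\le\sum_j\frac{\Delta u_j}{\alpha_j}=\sum_j(\phi_j\Delta p_j-D_{j-1}\Delta q_j).
\]
Further,
\begin{align*}
D_k&=q_0D_0+\sum_j(D_{j-1}\Delta q_j+\alpha_jq_j\Delta p_j),\\
\Delta\vartheta_j&=q_j\Delta p_j+p_{j-1}\Delta q_j-\big(\Xi_j(q_j)-\Xi_{j-1}(q_{j-1})\big).
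\end{align*}
Combining these with $\alpha_j\Delta q_j=-\Delta\phi_j$ yields
\begin{equation}\label{Sbd}
p_0\phi_0+S\le\int_0^1\frac1\phi+p_k\phi_k+\sum_j\alpha_j\big(\Xi_j(q_j)-\Xi_{j-1}(q_{j-1})\big),
\end{equation}
which is twice the right side of \eqref{gen}.

(b). Extend $\phi$ by a constant to $[0,q_0]$. Use the same construction with $\xi_1=\xi$, $\xi_2=0$ and no level $j_*$, with $h\cdot x$ added to $X_t$, and with unnormalized cascade weights. Now let $f(t)=(sn)^{-1}\log\E Z_t^{s/\beta}$. Then $f'(t)=-\frac{\beta-s}2\E'\langle\mathcal D\rangle_t$, where $\E'$ is the expectation tilted by $Z_t^{s/\beta}$. By convexity of $\xi$, $\mathcal D\ge0$ everywhere, so $f(1)\le f(0)$.

Condition on $H$ and on the level $0$ parts $z_0,Y_0$ of $z^\tau,Y^\tau$. For $t=0,1$, the variable $Z_t$ then has the law of $e^{\beta nX}\sum_\tau v_\tau$, where $X$ is the output of the recursion \cite[Section 2.3]{P2}. The sum $\sum_\tau v_\tau$ is a positive stable variable, so its negative moments are finite, and it contributes equally at both ends. Averaging $Y_0$ and $|h+z_0|^2/(2D_0)$ with exponent $s$, and letting $\beta\to\infty$, gives
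\[
2\limsup\overline\Psi_n\le\frac\Gamma D+\frac1s\log\frac{D_0}D-s\vartheta_0+S.
\]
By \eqref{Sbd}, $S\le q_0/\chi+2P_{q_0}^1(\phi)$. Finally, $q_0/\chi-s\vartheta_0=q_0D+s\xi(q_0)$.
\end{proof}

\subsection{Planting a maximizer}
In this subsection $\Gamma>0$, and we scale so that the distinguished point lies on the unit sphere. The original sphere then has some squared radius $T\ge1$, and $F_n$ becomes $F_n^{(T)}$. Let $A=\zeta'(1)$ and $b=\xi''(1)$. Consider pairs $(s,\chi)$ with $\chi>0$ and
\begin{equation}\label{RS}
A\chi(\chi+s)=1.
\end{equation}
On $[0,1]$ define
\[
\phi(q)=\chi+s(1-q),\qquad\eta(r)=\int_0^r\frac{r-q}{\phi(q)^2}dq,\qquad g(r)=\int_r^1(\zeta'-\eta').
\]
Call the pair \emph{admissible} if $g\ge0$ on $[0,1]$. Since $g(1)=g'(1)=0$, this forces $b\chi^2\le1$. Call it \emph{strict} if $b\chi^2<1$ and $g>0$ on $[0,1)$. We have
\[
\eta'(r)=\frac r{\phi(0)\phi(r)},\qquad\phi(0)\phi(r)=\frac{1-r}{(A\chi)^2}+\frac rA.
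\]
So decreasing $\chi$, with $s$ determined by \eqref{RS}, makes any admissible pair strict. Put
\[
\ell=P_0^1(\phi)+\tfrac\Gamma2\phi(0),\qquad U_*=s\zeta(1)+\chi A.
\]
Integration by parts and the identity $s\eta(r)=\int_0^r1/\phi-r/\phi(0)$ give
\begin{equation}\label{ell}
s\ell=\tfrac12\big[s^2\zeta(1)+s\chi A-\log(A\chi^2)\big],\qquad U_*=\ell+\tfrac s2g(0).
\end{equation}

Fix a unit vector $e$. Let $U=E(e)$ and $\theta=e\cdot\nabla E(e)$. Let $Z$ and $M$ be the restrictions of $\nabla E(e)$ and $\nabla^2E(e)$ to $e^\perp$. Then $(U,\theta)$, $Z$ and $M$ are independent. The entries of $Z$ are i.i.d.\ of variance $A/n$, and $M$ is a GOE matrix with off-diagonal variance $b/n$.

The \emph{planted law} $\hP$ is the law of $(H,h)$ conditioned on $Z=0$ and tilted by $e^{n(sU+\chi\theta)}$. The normalizing constant of the tilt is $e^{n\kappa}$, where
\[
\kappa=\tfrac12\big[s^2\zeta(1)+2s\chi A+\chi^2(A+b)\big].
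\]
Under $\hP$, $U\to U_*$ and $\theta\to\theta_*:=1/\chi+b\chi$ in probability.

Write $x=re+y$ with $y\perp e$. Take $f=\zeta$ for the process $E$, and $f=\xi$ for the process $H$. Under $\hP$ the process has the law of its unconditioned version plus
\[
sf(r)+\chi rf'(r)-f'(r)\,y\cdot Z/A.
\]
In particular the concentration bounds persist. On a latitude, where $r$ is fixed, the covariance is
\[
\frac1n\big[f(r^2)+\xi_{r^2}(y\cdot y')+w_f(r)\,y\cdot y'\big],\qquad w_f(r)=f'(r^2)-\frac{f'(r)^2}A\ge0.
\]
Define
\begin{gather*}
R_f(r,\psi)=sf(r)+\chi rf'(r)+\tfrac12w_f(r)\psi(r^2)+P_{r^2}^T(\psi),\\
V_T(r)=\inf_{\psi\in\C_0[r^2,T]}R_\zeta(r,\psi).
\end{gather*}
By \eqref{GS}, the maximum of $E$ over $\{|x|^2=T,\ x\cdot e=r\}$ converges to $V_T(r)$ in $\hP$-probability. The bound on $\|E\|$ makes $V_T$ continuous and the convergence uniform in $r^2\le T$. Hence $F_n^{(T)}\to\max_rV_T(r)$ in $\hP$-probability.

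\begin{lemma}\label{lat}
For an admissible pair, $V_1(r)\le V_1(1)=U_*$ on $[-1,1]$. For a strict pair, $V_1(r)<U_*$ on $[-1,1)$.
\end{lemma}

\begin{proof}
Let $s>0$, $T=1$, $\rho=|r|$ and $\psi=\phi(\rho\vee\cdot)$. Integration by parts gives
\[
f'(r^2)\phi(\rho)+\int_{r^2}^1\xi''\psi=\chi f'(1)+s(f(1)-f(\rho)).
\]
By \eqref{RS}, $A\chi^2\rho^2+\rho-\rho^2=\rho\phi(\rho)/\phi(0)$. Completing the square in $f'(r)$ and using the identity for $s\eta$, we get
\begin{multline}\label{id1}
R_f(r,\psi)=P_0^1(\phi)+\tfrac12f'(0)\phi(0)-s\big(f(\rho)-f(r)\big)-\tfrac s2\big(\eta(\rho)-f(\rho)\big)\\
-\frac{\phi(\rho)}{2A}\Big(f'(r)-\frac{A\chi r}{\phi(\rho)}\Big)^2.
\end{multline}
Since $\eta-\zeta=g-g(0)$, it follows from \eqref{ell} that
\[
V_1(r)\le U_*-\tfrac s2g(\rho)-s(\zeta(\rho)-\zeta(r)).
\]
This settles the case $s>0$, as $\zeta(1)>\zeta(-1)$.

Next let $\omega(r)=\xi'(r)-\xi'(1)$. Since $1/A=\chi^2+s\chi$, for any $T$, $r$ and $\psi$,
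\begin{equation}\label{id2}
R_\zeta(r,\psi)-U_*=K(r,\psi)+s\int_1^r\omega(u)\big[1-\chi\psi(r^2)\xi''(u)\big]du,
\end{equation}
where
\[
K(r,\psi)=\frac{r-1}\chi+\chi r\omega(r)+\frac{\psi(r^2)}2\big[\omega(r^2)-2\omega(r)-\chi^2\omega(r)^2\big]+P_{r^2}^T(\psi).
\]
Suppose that $|r|\le1$ and $\psi\equiv\chi$ on $[r^2,1]$. On $[-1,1]$ we have $\omega\le0$ and $\chi^2\xi''\le1$, so the integral in \eqref{id2} is nonnegative. Evaluating $K$, we find that for $s\le0$,
\begin{equation}\label{inner}
R_\zeta(r,\psi)-U_*\le P_1^T(\psi)-\frac1{2\chi}\big(r-1-\chi^2\omega(r)\big)^2.
\end{equation}
Take $T=1$ and note that $|\chi^2\omega(r)|\le b\chi^2(1-r)$.
\end{proof}

\begin{lemma}\label{KR}
Let $(s,\chi)$ be admissible.

\noindent(a). $\limsup n^{-1}\log\E e^{snF_n^{(1)}}\le s\ell$.

\noindent(b). Let $X_n(H,h)\ge0$ be rotation invariant and Lipschitz for $\sup|H|+|h|$, uniformly in $n$. If $X_n\to0$ in $\hP$-probability, then for every $\eps>0$,
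\[
\liminf n^{-1}\log\P(X_n<\eps)\ge-s(U_*-\ell).
\]
\end{lemma}

\begin{proof}
The maximizer of $E$ on $S^{n-1}$ is a.s.\ unique, because the convex function $h\mapsto F_n^{(1)}$ is differentiable almost everywhere. For fixed $H$, apply the area formula to the map $(x,\theta)\mapsto h=\theta x-\nabla H(x)$ on $S^{n-1}\times\R$. Its Jacobian at $x=e$ is $|\det(\theta-M)|$. Let $\mathcal M$ be the event that $e$ maximizes $E$ on $S^{n-1}$. For rotation invariant $\mathcal F(H,h)\ge0$ we obtain the Kac--Rice identity
\begin{equation}\label{KRid}
\E\mathcal F=c_ne^{n\kappa}\,\hE\big[\mathcal F\,e^{-n(sU+\chi\theta)}\det(\theta-M)\mathbf 1_{\mathcal M}\big].
\end{equation}
Here $c_n=|S^{n-1}|(n/2\pi A)^{(n-1)/2}$, so $n^{-1}\log c_n\to\frac12(1-\log A)$.

Let $L$ be the logarithmic potential of the semicircle law $\sigma$ on $[-2\sqrt b,2\sqrt b]$. It is concave on $[2\sqrt b,\infty)$. Since $b\chi^2\le1$, we have $L'(\theta_*)=\chi$ and $L(\theta_*)=b\chi^2/2-\log\chi$. By \eqref{RS} and \eqref{ell},
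\begin{equation}\label{exponent}
\tfrac12(1-\log A)+\kappa+L(\theta_*)-\chi\theta_*=s\ell.
\end{equation}

(a). Take $\mathcal F=e^{snF_n^{(1)}}$. On $\mathcal M$ we have $\mathcal F=e^{snU}$ and $M\le\theta$. Fix $\delta>0$. The event $M\le2\sqrt b-\delta$ has probability at most $e^{-cn^2}$ \cite{BG}. So by Cauchy--Schwarz we may discard $\theta<2\sqrt b-\delta$.

For the other $\theta$, bound $\det(\theta-M)$ by $\exp\operatorname{tr}f_\theta(M)$, where $f_\theta(t)=\log((\theta-t)\vee\delta)$ is $\delta^{-1}$-Lipschitz. By Gaussian concentration and Wigner's theorem, the mean over $M$ is at most $\exp((n-1)\int f_\theta\,d\sigma+o(n))$, uniformly in $\theta$. Also
\[
\int f_\theta\,d\sigma\le L(\theta+2\delta)\le L(\theta_*)+\chi(\theta+2\delta-\theta_*).
\]
Insert this in \eqref{KRid}, use \eqref{exponent}, and let $\delta\to0$.

(b). Suppose first that the pair is strict, so $\theta_*>2\sqrt b$. With $\hP$-probability tending to one, the spherical Hessian $M-\theta$ is below $-cI$ and $\|E\|\le C$. Then $e$ maximizes $E$ on a cap of fixed size. Outside the cap, $E<U$ with probability tending to one, by Lemma \ref{lat}. Thus $\hP(\mathcal M)\to1$. Moreover $n^{-1}\log\det(\theta-M)\to L(\theta_*)$ in probability. The claim follows from \eqref{KRid} with $\mathcal F=\mathbf 1_{X_n<\eps}$, and \eqref{exponent}.

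In general, pass to a nearby strict pair. This translates $\hP$ by a deterministic function of small norm, so the event $X_n<\eps$ still has planted probability tending to one. The preceding argument applies to this event, and $s(U_*-\ell)$ is continuous in the pair.
\end{proof}

For the lower tail we must also control the outer sphere, including the latitudes $|r|>1$. We do so by comparison with a typical sample in a weaker field.

\begin{lemma}\label{outer}
Let $(s,\chi)$ be admissible with $s<0$, and let $\varphi\in\C_0[1,T]$ have $\varphi(1)=\chi$. Then $V_T(r)\le U_*+P_1^T(\varphi)$ whenever $r^2\le T$.
\end{lemma}

\begin{proof}
For $|r|\le1$ use \eqref{inner} with $\psi=\varphi(1\vee\cdot)$. By continuity it remains to treat $\pm r$ for $1<r<\sqrt T$.

The function $K$ does not involve $s$ or $\Gamma$. Let $\widetilde\Gamma=\chi^{-2}-\xi'(1)$, which is at least $b-\xi'(1)\ge0$. Let $\widetilde V_T$ be the function $V_T$ for the field strength $\widetilde\Gamma$ and the pair $(0,\chi)$. By \eqref{id2}, $\min_\psi K(r,\psi)=\widetilde V_T(r)-1/\chi$. We claim that
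\begin{equation}\label{Kbd}
\min_\psi K(r,\psi)\le P_1^T(\varphi).
\end{equation}
If $\widetilde\Gamma=0$, then $\xi(q)=q^2/(2\chi^2)$, and $\psi\equiv\chi$ gives $K=(T-1)/\chi\le P_1^T(\varphi)$. Suppose $\widetilde\Gamma>0$. The pair $(0,\chi)$ is admissible for $\widetilde\Gamma$, since $g''=\chi^{-2}-\xi''\ge0$ on $[0,1]$. By Lemma \ref{KR}(b), in that field $F_n^{(T)}$ is within $\eps$ of $\max\widetilde V_T$ with probability $e^{-o(n)}$. Concentration and \eqref{GS} then force $\max\widetilde V_T=\lambda_0^T(0;\widetilde\Gamma)$. The trial function $\varphi(1\vee\cdot)$ bounds this by $1/\chi+P_1^T(\varphi)$, which proves \eqref{Kbd}.

Let $\psi$ attain the minimum in \eqref{Kbd}. Lemma \ref{var}(a), applied with $s=0$ to the model on $[r^2,T]$, gives $\psi(r^2)^2\xi''(r^2)\le1$. By Cauchy--Schwarz, $\xi''(r)^2\le b\,\xi''(r^2)$. Hence
\begin{equation}\label{stab}
\chi\psi(r^2)\xi''(r)\le1.
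\end{equation}
So the integral in \eqref{id2} is nonnegative, and $R_\zeta(r,\psi)\le U_*+P_1^T(\varphi)$.

For $-r$ we use the same $\psi$. Split $\zeta$ into its even and odd parts $\zeta_e,\zeta_o$. Then $\zeta_o(r)\le r\zeta_o'(r)$ and $\zeta_e'(r)\le r\xi''(r)$. Since $s<0$ and $s+\chi=1/(A\chi)$,
\begin{align*}
R_\zeta(r,\psi)-R_\zeta(-r,\psi)&=2s\zeta_o(r)+2\chi r\zeta_o'(r)-\frac2A\psi(r^2)\zeta_e'(r)\zeta_o'(r)\\
&\ge\frac{2r\zeta_o'(r)}{A\chi}\big[1-\chi\psi(r^2)\xi''(r)\big],
\end{align*}
which is nonnegative by \eqref{stab}.
\end{proof}

\begin{lemma}\label{quench}
Let $(s,\chi)$ be admissible with $s>0$, and suppose $\xi\le\eta$ on $[0,1]$. Then, on the sphere of squared radius $T$, $\liminf\E\Psi_n\ge\ell+G_1^T$.
\end{lemma}

\begin{proof}
First let $T=1$. We regard $\Psi_n$ as a function of $H$, defined by averaging over a fresh field, and bound it under $\hP$. On the latitude $r\in(-1,1)$, the component of the fresh field along $e$ contributes $s\Gamma r^2/2$. To the remainder apply Lemma \ref{guerra}(a) on $[r^2,1]$, with $w=w_\xi(r)$ and $\psi=\phi(|r|\vee\cdot)$. By concentration, the value on this latitude is asymptotically at most
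\[
R_\xi(r,\psi)+\frac\Gamma2\max_{q\in[r^2,1]}\{\psi(q)+sq\}=R_\xi(r,\psi)+\frac\Gamma2\phi(0).
\]
By \eqref{id1} and $\xi\le\eta$, this is at most $\ell$. Summing over finitely many latitudes and using truncation, we get $(\Psi_n-\ell)_+\to0$ in $\hP$-probability.

Apply Lemma \ref{KR}(b) to $X_n=|F_n-U_*|+(\Psi_n-\ell)_+$, and then Markov's inequality conditionally on $H$:
\[
e^{-ns(U_*-\ell)-o(n)}\le\P(X_n<\eps)\le e^{-sn(U_*-\eps)}\,\E\big[e^{sn\Psi_n};\Psi_n\le\ell+\eps\big].
\]
The last expectation is at most $e^{sn(\ell-2\eps)}+e^{sn(\ell+\eps)}\P(\Psi_n\ge\ell-2\eps)$. Hence $\P(\Psi_n\ge\ell-2\eps)\ge e^{-2s\eps n-o(n)}$. By concentration, $\liminf\E\Psi_n\ge\ell-2\eps-C\sqrt\eps$, and we let $\eps\to0$.

For $T>1$ use Lemma \ref{shell}(a). By the Cauchy--Schwarz and Markov inequalities, with probability tending to one its exceptional event contributes less than half of $\E[e^{snF_n^{(1)}}|H]$.
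\end{proof}

\subsection{LDP for a Gaussian field: proof of Theorem \ref{main}}
Assume first that $\Gamma>0$, and fix $s\ne0$.

\smallskip\noindent{\bf I.} \emph{The annealed limit.}
Take $\phi,q_0,\chi$ from Lemma \ref{var}(a), and scale so that $q_0$ becomes $1$ and $T=1/q_0$. The resulting pair is admissible, and $\lambda^\an(s)=\ell+G_1^T$.

If $s>0$, then $\limsup\overline\Psi_n\le\lambda^\an(s)$ by Lemma \ref{guerra}(a). Lemmas \ref{lat}, \ref{KR}(b) and \ref{shell}(a) give
\[
\P\big(F_n^{(T)}\ge U_*+G_1^T-\eps\big)\ge e^{-ns(U_*-\ell)-o(n)},
\]
and the matching lower bound follows.

If $s<0$, Lemmas \ref{shell}(a) and \ref{KR}(a) give $\limsup n^{-1}\log\E e^{snF_n^{(T)}}\le s(\ell+G_1^T)$, the negligible event being removed by Cauchy--Schwarz. Conversely, $\phi$ is non-increasing on $[1,T]$ and $P_1^T(\phi)=G_1^T$. So Lemmas \ref{outer} and \ref{KR}(b) give
\[
\P\big(F_n^{(T)}\le U_*+G_1^T+\eps\big)\ge e^{-ns(U_*-\ell)-o(n)}.
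\]
Thus $\overline\Psi_n\to\lambda^\an(s)$ in both cases.

\smallskip\noindent{\bf II.} \emph{The quenched limit for $s<0$.}
We have $e^{sn\overline\Psi_n}=\E e^{sn\Psi_n}$, which is at least $e^{sn\E\Psi_n}$ by Jensen's inequality. By Lemma \ref{rigid} and Cauchy--Schwarz, it is at most $2e^{sn(\E\Psi_n-\eps)}$ for large $n$. So $\E\Psi_n\to\lambda^\an(s)=\lambda^\qu(s)$.

\smallskip\noindent{\bf III.} \emph{The quenched limit for $s>0$.}
Lemma \ref{guerra}(a) gives $\limsup\E\Psi_n\le\lambda^\qu(s)$. Take $\phi,q_1,q_2$ from Lemma \ref{var}(b), so that
\[
\lambda^\qu(s)=G_0^{q_1}+\frac{s\Gamma q_1}2+\Big[P_{q_1}^{q_2}(\phi)+\frac\Gamma2\phi(q_1)+G_{q_2}^1\Big].
\]
Consider the model on $[q_1,1]$, scaled so that $[q_1,q_2]$ becomes $[0,1]$. On this interval $\phi$ has slope $-s$. The relation $g'(q_2)-g'(q_1)=\Gamma$ becomes \eqref{RS}. The pair is admissible because $g\ge0$ and $g(q_2)=g'(q_2)=0$. The tangent inequality of Lemma \ref{var}(b) is exactly the hypothesis $\xi\le\eta$ for this model. By Lemma \ref{quench}, $\liminf\E\Psi_n'$ is at least the bracket above. Lemma \ref{shell}(b), which is not needed if $q_1=0$, now gives $\E\Psi_n\to\lambda^\qu(s)$.

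\smallskip\noindent{\bf IV.} \emph{Conclusion.}
By concentration and Borel--Cantelli, a.s.\ $s\Psi_n\to\Lambda^\qu(s)$ for all rational $s\ne0$, hence by convexity for all $s$. The case $\Gamma=0$ follows on letting $\Gamma\downarrow0$, since the field changes $F_n$ by at most $|h|$ and both minima are continuous at $\Gamma=0$. The limits are finite and differentiable on $\R$ by Lemma \ref{var}(c). The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZb} yields both LDPs.\qed

\subsection{LDP for a field of fixed length: proof of Theorem \ref{haar}}
(a). Fix $s>0$. Let $L_n(y)$ be the quenched or annealed normalized log-Laplace transform for a Haar field with $|h|^2=y$. In the quenched case we work on the almost sure event where $\|H\|$ stays bounded and Theorem \ref{main}(a) holds for all rational $\Gamma'$, hence for all $\Gamma'$. The functions $L_n$ are $s$-Lipschitz in $\sqrt y$, and $|L_n(y)-s\sqrt y|\le C$. For any subsequential limit $L$, Varadhan's lemma for the $\chi$-square law gives
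\[
\Lambda^\bullet(s;\Gamma')=\max_{y>0}\{L(y)-J_1(y/\Gamma')\}.
\]
The left side is concave in $\Gamma'$, being a minimum of affine functions. A maximizer $y$ provides a smooth function touching it from below, so it is differentiable with derivative $(y-\Gamma')/(2\Gamma'^2)$. Thus $y=y(\Gamma')$ is unique, and hence continuous. The bound on $L(y)-s\sqrt y$ shows that $y(\Gamma')$ tends to $0$ and to $\infty$ with $\Gamma'$. So $\Gamma=y(\Gamma')$ for some $\Gamma'$, and $L(\Gamma)$ equals the stated minimum. This minimum is convex in $s$, as a limit of convex functions. It is touched from above by a differentiable function, and so is differentiable.

(b). We may take $h=\sqrt\Gamma e$. Fix $\mu\in(0,1)$ and let $\rho=\mu^2$. On the latitude $x\cdot e=\mu$, the process $E$ is the sum of $\sqrt\Gamma\mu$, the variable $H(\mu e)$, and an independent model on $[\rho,1]$ in a Gaussian field of variance $\xi'(\rho)/n$. So Theorem \ref{main}(b) gives $\liminf\overline\Psi_n\ge B_s(\mu)$ for every $\mu$.

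Let $\phi$ attain $\lambda_\rho^1(s;\xi'(\rho))$. Take $q_0\in(\rho,1]$ and $\chi$ from Lemma \ref{var}(a), and let $u=\phi(\rho)\le\chi$. That lemma gives $\xi'(q_0)\chi u=q_0-\rho$, so $D=1/u$ in Lemma \ref{guerra}(b). Integration by parts yields
\[
B_s(\mu)=\sqrt\Gamma\mu+\frac12\Big[\chi\xi'(q_0)+s\xi(q_0)+\frac1s\log\frac u\chi\Big]+P_{q_0}^1(\phi).
\]
Hence Lemma \ref{guerra}(b) reads
\[
\limsup\overline\Psi_n\le B_s(\mu)+\frac{(\sqrt\Gamma u-\mu)^2}{2u}.
\]

By uniqueness of the minimizer and the compactness argument of Lemma \ref{var}, $u$ is continuous in $\mu$. As $\mu\to1$, $u^2\le(1-\rho)/\xi'(\rho)\to0$. As $\mu\to0$, $1/u=1/\chi+|s|\xi'(q_0)$ stays bounded, because $(1-\rho)\chi^{-2}\le\int_\rho^1\phi^{-2}=\xi'(1)$. So $\sqrt\Gamma u=\mu$ for some $\mu$, and $\overline\Psi_n\to\max_\mu B_s(\mu)$.

This limit is convex in $s$, by Lemma \ref{var}(c). It is touched from above by the bound of Lemma \ref{guerra}(b) with $q_0$ and $\phi$ held fixed, so it is differentiable for $s<0$. By concentration, the limiting log-Laplace transform is $s\overline m+O(s^2)$ near $0$. Together with (a), the G\"artner--Ellis theorem applies.\qed

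\begin{remark}\label{cubic}
Let $\xi(q)=q^3$ and $h=\sqrt\Gamma e$. Then $E$ is odd and $8E(e/2)-E(e)=3\sqrt\Gamma$. So $E\ge\sqrt\Gamma/3$ at one of the points $\pm e,\pm e/2$. By Lemma \ref{shell}(a), $\liminf\overline\Psi_n\ge\sqrt\Gamma/3$ for every $s<0$. On the other hand, $\lambda_\rho^1(s;\xi'(\rho))\le\lambda_\rho^1(0;\xi'(\rho))\le m_*$, the middle term being the limiting maximum of $H$ on a latitude. Hence $\limsup_{s\to-\infty}\sup_\mu B_s(\mu)\le m_*$. So the formula of Theorem \ref{haar}(b) fails when $\Gamma>9m_*^2$ and $-s$ is large.
\end{remark}

\subsection{Rate functions: explicit formulas}
\begin{proof}[Proof of Proposition \ref{expl}]
(a). Scale so that $q_0=1$. By Lemma \ref{var}(c) and \eqref{ell},
\[
m=\lambda^\an(s)+\tfrac s2g(0)=U_*+G_1^T,\qquad I^\an(m)=s(U_*-\ell).
\]
Use \eqref{ell} again, with $s\chi A=1-A\chi^2$, and undo the scaling.

(b). Let $s=-t$ with $t$ large, and let $\phi_*$ attain $m_*$. The trial function $\min(\phi_*(q),t^{-1}+tq)$ gives
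\[
\lambda^\an(-t)\le m_*+\frac{\Gamma+\log(t\phi_*(0))}{2t}.
\]
Conversely, the minimizer $\phi$ satisfies $m_*\le P_0^1(\phi(q_0\vee\cdot))$. Also $\xi''\le\chi^{-2}$ on $[0,q_0]$, and $q_0\le\chi/t$. Hence
\[
\lambda^\an(-t)-m_*\ge\frac\Gamma2\phi(0)+\frac1{2t}\log\frac\chi{\phi(0)}-\frac1t\ge\frac{\log(\Gamma t\chi)-1}{2t}.
\]
Here $\chi=\max\phi\ge\zeta'(1)^{-1/2}$, since $\int_0^1\phi^{-2}=\zeta'(1)$. So $\Lambda^\an(-t)=-tm_*-\frac12\log t+O(1)$. As $\Lambda^\an$ is superlinear at $+\infty$ (see below), the claims follow by Legendre transform.

(c). For $s\le0$ the two variational problems coincide. For $s>0$, take the annealed minimizer $\phi$ and let $y=\chi/\phi(0)$. Then $\phi(0)^{-2}=y\zeta'(q_0)/q_0$ and $1-y=sq_0/\phi(0)\le s\sqrt{\zeta'(1)}$. If $s\le\Gamma\zeta'(1)^{-3/2}$, it follows that $y\zeta'(q_0)\ge\xi'(q_0)$. So on $[0,q_0]$,
\[
\int_0^r\phi^{-2}\ge\frac r{\phi(0)^2}\ge\frac{r\xi'(q_0)}{q_0}\ge\xi'(r).
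\]
After scaling, this implies $\xi\le\eta$. Lemma \ref{quench} then gives $\lambda^\qu(s)\ge\lambda^\an(s)$, and the reverse inequality holds because $\C_s\subset\C_0$. We take $m_1=(\Lambda^\an)'(\Gamma\zeta'(1)^{-3/2})$, which exceeds $\overline m$ since $(\lambda^\an)'(0)=g(0)/2>0$.

Finally, $\cP_s\ge s\Gamma/2$ on $\C_0$. On $\C_s$ we have $\phi\ge s(1-q)$, so $\cP_s\ge s\zeta(1)/2$. The trial functions $1$ and $1+s(1-q)$ match these bounds up to $O(1)$ as $s\to\infty$. This gives the stated growth of $I^\qu$ and $I^\an$.
\end{proof}

\end{document}
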